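\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Uniform Mixing on Distance-Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil, Mullin and Roy determined the strongly regular graphs whose continuous-time quantum walk admits uniform mixing. We extend their classification to distance-regular graphs of every diameter and of valency at least three, up to a single finite set of exceptions.

In diameter at least four the examples are the Hamming graphs over at most four symbols, the Doob graphs, and certain halved and folded cubes. The same list describes the graphs that admit $\epsilon$-uniform mixing, and those whose Bose--Mesner algebra contains a complex Hadamard matrix. In diameter three there are two further families of intersection arrays.
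\end{abstract}

\section{Introduction}

Let $X$ be a graph with $n$ vertices and adjacency matrix $A$. Its continuous-time quantum walk is $U(\tau)=e^{i\tau A}$. The graph admits \textsl{uniform mixing} if, at some time, all entries of $U(\tau)$ have absolute value $n^{-1/2}$. It admits \textsl{$\epsilon$-uniform mixing} if this can be achieved to within any positive error. In either case the algebra generated by $A$ contains a complex Hadamard matrix, by compactness.

Moore and Russell \cite{MR} found uniform mixing on the cubes. For other distance-regular graphs the following is known.
\begin{enumerate}[(a)]
\item The complete graphs that admit it are $K_2$, $K_3$ and $K_4$ \cite{ABTW}.
\item The primitive strongly regular graphs that admit it are the Paley graph on nine vertices and certain graphs that come from regular symmetric Hadamard matrices. This is the main theorem of Godsil, Mullin and Roy \cite{GMR}.
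\item Even and prime cycles of length at least five do not admit it \cite{GMR}. Cao and Luo \cite{CL} treat all circulants by means of Schanuel's conjecture, for which they cite a recent proof.
\item Best et al.\ \cite{Best} and Chan \cite{Chan} settled the Hamming and Doob graphs and the halved, folded and folded halved cubes. Chan showed that each of these admits uniform mixing exactly when its Bose--Mesner algebra contains a complex Hadamard matrix. Those that do are listed in (a) and (b) of the next theorem.
\end{enumerate}

We treat all distance-regular graphs of valency and diameter at least three.

\begin{theorem}\label{main}
There is a finite set $\mathcal E$ of graphs with the following property. A distance-regular graph $X\notin\mathcal E$ with valency $k\ge3$ and diameter $d\ge3$ admits uniform mixing if and only if one of the following holds.
\begin{enumerate}[(a)]
\item $X$ is $H(d,2)$, $H(d,3)$, $H(d,4)$ or a Doob graph.
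\item $X$ is the halved $(2d+1)$-cube, the folded $(2d+1)$-cube or the folded halved $4d$-cube.
\item $d=3$ and, for some positive integer $s$, the intersection array of $X$ is
\[
\{8s^2\pm1,\ 8s^2-2,\ 4s^2\mp1;\ 1,\ 2,\ 4s^2-1\}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{had}
For a distance-regular graph $X\notin\mathcal E$ with $k\ge3$ and $d\ge4$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ admits uniform mixing.
\item $X$ admits $\epsilon$-uniform mixing.
\item The Bose--Mesner algebra of $X$ contains a complex Hadamard matrix.
\item $X$ appears in (a) or (b) of Theorem~\ref{main}.
\end{enumerate}
\end{theorem}

The set $\mathcal E$ does not depend on $d$. We do not determine it, since the proof uses compactness. As for strongly regular graphs, case (c) is a condition on parameters. With the lower signs it is realized by coset graphs of Kasami codes whenever $s$ is a power of two \cite[\S11.2]{BCN}. With the upper signs it is realized for $s=1$ by $H(3,4)$, and for $s=2$ by the graph of Shi, Krotov and Sol\'e \cite{SKS}.

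The proof divides according to whether the ratio of the second eigenvalue to $k$ is near $0$, near $1$, or neither. Near $1$ we adapt the root-system method of Terwilliger and Neumaier \cite[\S\S3.14, 3.15, 4.4]{BCN}; related ideas appear in work of Koolen and Shpectorov \cite{KS} and Kivva \cite{Kivva}. Near $0$ we use conjugate eigenvalues as Bannai and Ito did for Moore graphs \cite{BI}. In diameter three we also use the transcendence argument of \cite{GMR}.

\section{Complex Hadamard matrices}

We follow the notation of \cite{BCN}. Thus $X$ has distance $\partial$, distance matrices $A_i$, parameters $a_i,b_i,c_i,k_i,p^h_{ij}$, and eigenvalues $k=\theta_0>\dots>\theta_d$ with multiplicities $m_j$ and idempotents $E_j$. The local graph at $y$ is $\Gamma(y)$. Put
\[
\nu=a_1+2,\qquad \pi_i=k_i/n,\qquad(\alpha_i,\beta_i,\gamma_i)=(a_i,b_i,c_i)/k.
\]
We call $0,\dots,d$ the \textsl{levels}. The operator
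\[
(Tf)_i=c_if_{i-1}+a_if_i+b_if_{i+1}
\]
is self-adjoint on $\ell^2(\pi)$. Let $P=T/k$. In the basis $e_i$ of normalized indicator functions, $P$ has diagonal entries $\alpha_i$ and off-diagonal entries $\sqrt{\beta_i\gamma_{i+1}}$. Define polynomials $u_h$ by $A_h=k_hu_h(A/k)$.

On the differences $y_h=f_h-f_{h+1}$, the operator $T$ acts as
\[
(T'y)_h=c_hy_{h-1}+(k-b_h-c_{h+1})y_h+b_{h+1}y_{h+1}\qquad(0\le h<d).
\]
The eigenvalues of $T'$ are $\theta_1,\dots,\theta_d$. Its symmetric form has off-diagonal entries $\sqrt{b_hc_h}$, and the first entry of the unit eigenvector for $\theta_j$ has square $(k-\theta_j)m_j/(kn)$.

Suppose $W=\sum w_iA_i$ is a complex Hadamard matrix, so $|w_i|=1$ and $WW^*=nI$. Put $f_h=u_h(P)w$, that is, $f_h(i)=\sum_jp^i_{hj}w_j/k_h$. Then
\begin{equation}\label{basic}
|f_h(i)|\le1,\qquad \ip{f_h}{f_j}=\frac{\delta_{hj}}{k_h},\qquad
\sum_i\pi_if_h(i)=\sum_i\pi_iw_i,
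\end{equation}
and the last sum has absolute value $n^{-1/2}$. The vectors $F_h=\sqrt{k_h}f_h$ are orthonormal, and $T$ has the same matrix in this basis as in the basis $e_h$. We write $g=f_1=Pw$. Counting geodesics gives
\begin{equation}\label{front}
|f_h(i)|\ge2\beta_i\cdots\beta_{i+h-1}-1,\qquad
|f_h(i)|\ge2\gamma_i\cdots\gamma_{i-h+1}-1.
\end{equation}
Since $|\tr W|=n$ and all eigenvalues of $W$ have absolute value $\sqrt n$, we also have
\begin{equation}\label{mult}
m_j\le(n+\sqrt n)/2.
\end{equation}

An induced subgraph is \textsl{strongly closed} if, with any $x$ and $y$, it contains each neighbour $y'$ of $y$ with $\partial(x,y')\le\partial(x,y)$. The \textsl{head} of $X$ is the largest $r$ with $(c_r,b_r)=(c_1,b_1)$. We use the following known results.

\begin{theorem}\label{known}
Let $X$ be distance-regular with $k\ge3$ and $d\ge3$.
\begin{enumerate}[(a)]
\item The $b_i$ are non-increasing, the $c_i$ are non-decreasing, and $c_i\le b_j$ if $i+j\le d$. If $d\ge4$ and $c_2\ge2$, then $c_3>c_2$ \cite[4.1.6, 5.4.1]{BCN}.
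\item If $c_h\ge2$ and $d\ge4h$, then $c_{4h}\ge2c_h$.
\item If $X$ has an induced quadrangle, then $k-b_h+c_h\ge h\nu$ \cite[5.2.1]{BCN}.
\item The valency is bounded in terms of $m_1$ \cite[5.3.2]{BCN}.
\item If the head $r$ is at least two, then $c_{2r+3}\ne1$ \cite{Hir01}.
\item If $(c_1,a_1)\ne(c_2,a_2)=(c_j,a_j)$, then $j\le3$ \cite[5.9.8]{BCN}.
\item If $c_{t+1}=1$ and $a_2>a_1$, then the smallest strongly closed subgraph containing two vertices at distance $t$ is distance-regular of diameter $t$ \cite{Hir96,HPW}.
\item If $a_1^2/(kc_2)\to\infty$, then each edge lies in a unique maximal clique of size $(1+o(1))a_1$ \cite{BW}.
\end{enumerate}
\end{theorem}

Part (b) combines two results: $c_{4h}>c_{2h}$ by \cite{BHK}, and $c_i>c_{i-1}$ implies $c_i\ge c_h+c_{i-h}$ for $0<h<i$ by \cite{Koolen}. We call the cliques in (h) \textsl{lines}, and use the same word for the maximal cliques when $c_2=1$.

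\section{Graphs of large valency}

There are only finitely many distance-regular graphs of each valency $k\ge3$ \cite{BDKM}. So if one of our theorems fails, there is a sequence of counterexamples with $k\to\infty$.

From now on $X$ runs through a sequence of distance-regular graphs with $d\ge3$ and $k\to\infty$, each with a complex Hadamard matrix $W$ in its algebra. Limits and the symbols $O$ and $o$ refer to a fixed non-principal ultrafilter. Thus bounded quantities converge, and bounded integers may be taken to be constant. The word \textsl{fixed} means independent of the position in the sequence.

Suppose that $\theta_1\le(1-\delta)k$ with $\delta>0$ fixed. The Rayleigh quotient of an indicator function gives
\begin{equation}\label{cheeger}
\pi_i\beta_i=\pi_{i+1}\gamma_{i+1}\ge\delta\sum_{j\le i}\pi_j\sum_{j>i}\pi_j.
\end{equation}
Hence $\pi$ decays geometrically away from its median, and on either side the mass beyond level $i$ is $O(\pi_i)$.

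\begin{lemma}\label{two}
If $\theta_1=o(k)$, there is a level $l\ge2$ such that $\pi_l$, $\pi_{l+1}$, $\beta_l$ and $\gamma_{l+1}$ tend to $1/2$, and $w_{l+1}/w_l\to-1$. Moreover $\beta_{l-1}\to1$, $\gamma_{l+2}\to1$ if $l+2\le d$, and
\[
c_l+b_{l+1}=2.
\]
\end{lemma}

\begin{proof}
The levels with $\pi_i\not\to0$ form an interval $I$ about the median, with total limiting mass one. By \eqref{cheeger}, the off-diagonal entries of $P$ inside $I$ have positive limits. By interlacing, $P$ cannot have two entries with positive limits whose sets of indices are at distance at least two. So $I$ is finite.

At the lowest level $l$ of $I$ we have $\gamma_l\to0$, and $g_l\to0$ because $\|g\|^2=1/k$. Hence $\alpha_l,\beta_l\to1/2$ and $w_{l+1}/w_l\to-1$. Likewise $\alpha$ and $\gamma$ tend to $1/2$ at the highest level. Interlacing now gives $I=\{l,l+1\}$ and $\alpha_{l-1},\alpha_{l+2}\to0$.

By \eqref{front}, levels $l-1$ and $l+2$ contribute $(1+o(1))(c_l+b_{l+1})/2$ to $k\|g\|^2=1$. The levels further out contribute $o(1)$, and the mass outside $I$ is $O(1/k)$.

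If $l=1$, then $n\sim2k$. The mean of $g$ has absolute value $n^{-1/2}$, so $I$ contributes at least $1/2-o(1)$. This forces $b_2=0$, contrary to $d\ge3$. So $l\ge2$, $c_2\le2$ and $n^{-1/2}=O(1/k)$. The mean of $g$ and the equation $\ip gw=0$ now show that $g_l,g_{l+1}=O(1/k)$. Thus $I$ contributes $o(1)$.
\end{proof}

\begin{lemma}\label{small}
We have $c_2=o(k)$ and $a_1=o(k)$. Either $a_1^2=O(kc_2)$ or $X$ has an induced quadrangle. In particular, $a_1=O(\sqrt k)$ if $c_2=1$.
\end{lemma}

\begin{proof}
If $c_2\ne o(k)$, then $d$ is bounded by Theorem~\ref{known}(b), and $n=O(k)$. Since $m_1\theta_1^2\le nk$ and $m_1\to\infty$, we get $\theta_1=o(k)$. Then Lemma~\ref{two} gives $c_2\le2$, a contradiction.

Suppose $a_1^2/(kc_2)\to\infty$. There are then $o(n)$ lines. If each vertex lies on the same number $t$ of lines, then $A+tI$ has rank $o(n)$, contrary to \eqref{mult}. This applies if $c_2=1$. It also applies if $a_1\ne o(k)$, since each vertex then lies on $k/a_1+o(1)$ lines. So $c_2\ge2$ and $a_1=o(k)$.

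Suppose also that there is no induced quadrangle. Let $L$ and $L'$ be lines through $x$, with $x$ removed. The neighbourhoods in either one of the points of the other are nested and have size at most $c_2$. So at most $c_2^2$ edges join $L$ to $L'$. All points of $L$ have the same number of neighbours in $\Gamma(x)\setminus L$, and this number is therefore $O(kc_2^2/a_1^2)=o(c_2)$. Thus $o(a_1c_2)$ induced paths of length two start at a given vertex of $\Gamma(x)$. But with no induced quadrangles there are exactly $b_1(c_2-1)$ of them.
\end{proof}

\section{The Krein conditions}

Let $\lambda k$ be an eigenvalue and write $u_h=u_h(\lambda)$. By the Krein conditions there is a probability measure $\mu$ on the spectrum of $P$ with $\int u_h(s)\,d\mu=u_h^2$ for all $h$. The three-term recurrence gives $\int(s-\lambda^2)u_h(s)\,d\mu=V_h$, where
\[
V_h=\gamma_h(u_{h-1}-\lambda u_h)^2+\alpha_h(u_h-\lambda u_h)^2+\beta_h(u_{h+1}-\lambda u_h)^2.
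\]
In particular $\mu$ has mean $\lambda^2$ and variance $V_1=O((1-\lambda)^2\nu/k)$.

\begin{lemma}\label{krein}
Suppose $\theta_1\ne o(k)$. Then there is a fixed $\lambda_0\in(0,1)$ such that each $\lambda_0^{2^j}$ is a limit of eigenvalues of $P$. There is a constant $C$ such that, for each fixed $h\ge1$,
\[
k-b_h\le Ch\lambda_0^{-2h}\nu.
\]
In particular $d\to\infty$, and $u_h(s)\to s^h$ for each fixed $h$.
\end{lemma}

\begin{proof}
By the bound on the variance, if $\lambda$ is an eigenvalue of $P$ then so is some $\lambda^2+o(1-\lambda)$. Starting at $\theta_1/k$ and repeating this if necessary, we reach an eigenvalue $\lambda$ with limit $\lambda_0\in(0,1)$. The first claim follows.

If the inequality holds below $h$, then $u_h(s)\to s^h$, and so
\[
V_h=\int(s-\lambda^2)\bigl(u_h(s)-u_h(\lambda^2)\bigr)\,d\mu\le(h+o(1))V_1.
\]
Also $V_h\ge(1+o(1))(\alpha_h+\gamma_h)(1-\lambda)^2\lambda^{2h}$. This proves the inequality for $h$.
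\end{proof}

\begin{lemma}\label{pent}
If $c_3=1$ and $a_2>a_1>0$, then $a_2\ge(a_1+1)^2$.
\end{lemma}

\begin{proof}
Suppose a line has two points at distance two from a vertex, and none nearer. Since $c_3=1$, all of its points are at distance two. Now let $\partial(x,y)=2$. As $a_2>a_1$, some line $L$ through $y$ lies at distance two from $x$. Since $c_2=1$, the geodesics from the points of $L$ reach $x$ along distinct lines. By the first remark, $a_1+1$ of these lines lie at distance two from $y$.
\end{proof}

\begin{lemma}\label{grow}
If $\theta_1\ne o(k)$, then $c_h\ge2$ for some fixed $h$.
\end{lemma}

\begin{proof}
Suppose $c_h=1$ for all fixed $h$. By Theorem~\ref{known}(e), the head $r$ tends to infinity or equals one.

\medskip\noindent\textbf{Case} $r\to\infty$. Take $\lambda\to\lambda_0$ as in Lemma~\ref{krein}. Let $\tilde P$, $\tilde u$ and $\tilde V$ be defined by the infinite array whose columns after the zeroth all equal $(c_1,a_1,b_1)$. Then $\tilde u_h=B\zeta^h+B'\zeta'^h$, where $B\to1$, $\zeta\to\lambda_0$ and $\zeta'=O(1/k)$. Put
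\[
s_0=\beta_1\zeta^2+\alpha_1+\gamma_1\zeta^{-2},\qquad
\phi=(P-s_0)u^2,\qquad\tilde\phi=(\tilde P-s_0)\tilde u^2.
\]
In the norm $\sup_hk^{h/2}|f_h|$, the vector $\tilde\phi$ is bounded and $\tilde P$ has norm $O(k^{-1/2})$, because $a_1=O(\sqrt k)$. Also $u=\tilde u$ up to level $r+1$, and $\phi=\tilde\phi$ up to level $r$. So for $m=\lfloor(r-1)/2\rfloor$,
\[
\int s^{2m}(s-s_0)^2\,d\mu=\bigl(P^{2m}(P-s_0)\phi\bigr)_0\le(C/k)^m.
\]
By Cauchy--Schwarz, $(P^{r+1}\phi)_0=\int s^{r+1}(s-s_0)\,d\mu$ is at most $(C/k)^{m/2}$ in absolute value. The same bound holds for $(\tilde P^{r+1}\tilde\phi)_0$. These two numbers differ by $\beta_1^r(V_{r+1}-\tilde V_{r+1})$.

Since $u_r>u_{r+1}>0$, we have $\beta_{r+1}>0$. Put $\kappa=(u_r/u_{r+1}-1)/(1-\lambda)$, so that $\kappa\to1/\lambda_0$. Then
\[
V_{r+1}=(1-\lambda)^2u_{r+1}^2\left(\gamma_{r+1}\kappa^2+\frac{(1+\gamma_{r+1}\kappa)^2}{\beta_{r+1}}-1\right).
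\]
Now $c_{r+1}\ge c_1$ and $b_{r+1}\le b_1$, and one inequality is strict. So the difference above is at least $C^{-r}/k$. This is impossible when $r\to\infty$.

\medskip\noindent\textbf{Case} $r=1$. By Lemmas~\ref{krein} and \ref{pent}, $a_1$ is bounded. So each $a_h$ is constant, and these constants grow at most exponentially with $h$. Call the subgraphs in Theorem~\ref{known}(g) \textsl{$t$-flats}. They have valency $K_t=a_t+1$, and we put $K_0=0$.

The $(h+1)$-flats containing an $h$-flat partition the edges that leave it at a given vertex. Hence $q_h=(K_{h+2}-K_{h+1})/(K_{h+1}-K_h)$ is a positive integer. The flats between an $h$-flat and an $(h+3)$-flat form a linear space with $q_h+1$ points on a line and $q_{h+1}+1$ lines on a point. So $q_{h+1}\ge q_h$. By the bound on growth, $q_h$ has a constant value $q$ for $h\ge h_0$.

Work inside a $t$-flat, which has $n_t$ vertices. Let $N_h$ be the number of its $(t-1)$-flats that contain two given vertices at distance $h$. Double counting gives
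\[
N_h(K_{t-1}-K_h)=N_{h+1}(K_t-K_h).
\]
It follows that $y_h=N_h-N_{h+1}$ equals $q^{t-1-h}$ for $h\ge h_0$, that $N_0=O(K_{t-1})$, and that
\[
(T'y)_h=(K_{t-1}-1)y_h+y_{h-1}\qquad(y_{-1}=0).
\]
So $M=\sum N_hA_h$ satisfies $(A-(K_{t-1}-1+q)I)M=cJ+p(A)$, where $p$ is a non-zero polynomial of degree at most $h_0$. Thus the kernel of $M$ lies in at most $h_0$ eigenspaces.

Let $t\to\infty$. The eigenvalue distribution of $A/\sqrt{K_t}$ tends to the semicircle law, which has no atoms. So $M$ has rank $(1-o(1))n_t$. But $M$ is the Gram matrix of the incidence between vertices and $(t-1)$-flats, and there are only $n_tN_0/n_{t-1}=o(n_t)$ such flats.
\end{proof}

\section{An intermediate spectral gap}

\begin{theorem}\label{middle}
The limit of $\theta_1/k$ is $0$ or $1$.
\end{theorem}

Suppose not. Then \eqref{cheeger} holds for a fixed $\delta>0$, and Lemmas~\ref{krein} and \ref{grow} apply. We obtain a contradiction by counting small eigenvalues of $P$.

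Let $\Lambda_h=\{i:\pi_i\ge1/k_h\}$, which is an interval. Call a level \textsl{accessible} if it lies in $\Lambda_h$ for some fixed $h$. For fixed $j$ we have $f_j-P^jw\to0$ uniformly, so \eqref{basic} gives
\begin{equation}\label{vanish}
(P^jw)_i\to0\qquad(i\in\Lambda_h,\ j>h).
\end{equation}
The \textsl{lower tail} is the set of levels with $\beta_i\ge3/4$, and the \textsl{upper tail} is the set with $\gamma_i\ge3/4$. The other levels form the \textsl{middle}. The part of a tail where $\beta_i\to1$, respectively $\gamma_i\to1$, is its \textsl{arm}. We argue on the upper side; the lower side is symmetric.

\begin{lemma}\label{tail}
If a tail contains an accessible level, then all but a bounded number of its levels lie in its arm.
\end{lemma}

\begin{proof}
Let $j$ be the first level of the tail. Suppose that $d-j\to\infty$ and that $\gamma_{j+i}\not\to1$ for each fixed $i$. For fixed $i$ and $H$ we have $\pi_{j+i+1}/\pi_{j+i}\ge\beta_{j+i}\ge\gamma_H$. So every level $j+i$ is accessible. Pass to the limits of $P$ and of the vectors $P^mw$ on these levels.

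We claim that a single $P^mw$ vanishes on all of them. If every $\beta_{j+i}$ has a positive limit, the levels lie in a common $\Lambda_h$ and \eqref{vanish} applies. Otherwise $\beta=0$ and $\alpha>0$ from some level on. At such a level, if $v_{i-1}=0$ then $(Pv)_i=\alpha_iv_i$. So an exponent beyond which the $P^mw$ vanish at one level also serves for the next, and the claim follows.

If $v$ is bounded and $Pv=0$ on these levels, then $|v_{i-1}|\le\frac13\max(|v_i|,|v_{i+1}|)$, so $v=0$ there. By descent $w$ vanishes there, which is absurd.
\end{proof}

\begin{lemma}\label{pos}
There is a fixed $\eta>0$ with the following property. After deleting a bounded number of levels, the middle splits into intervals, and $P$ is at least $\eta I$ on each interval that contains an accessible level.
\end{lemma}

\begin{proof}
Delete a bounded number of levels about the median. By geometric decay and the log-concavity of $\pi$, we may then assume that $\beta_i\le(1-\delta/4)\gamma_{i+1}$ and $\gamma_i\ge\delta/2$ on the upper side. Since $\beta$ and $\gamma$ are monotone, a bounded number of further deletions leaves intervals on which they vary by at most $\eta_1$. Here $\eta_1$ is fixed and small in terms of $\delta$. Delete the intervals of bounded length as well.

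Consider a remaining interval whose first level $j$ is accessible. If $\beta_j\le10^{-3}$, then $\alpha_i>1/5$ throughout, and $P\ge I/10$ on the interval.

Otherwise the levels $j+i$, for fixed $i$, lie in a common $\Lambda_h$. Pass to the limit, and then let $i\to\infty$. By \eqref{vanish} we obtain an operator on $\mathbb Z$ with constant coefficients $(\gamma,\alpha,\beta)$, a power of which kills a non-zero bounded sequence. So $\beta z+\alpha+\gamma/z=0$ for some $z$ on the unit circle. As $\beta<\gamma$, this forces $z=-1$ and $\alpha=\beta+\gamma$. Then $\alpha-2\sqrt{\beta\gamma}=(\sqrt\gamma-\sqrt\beta)^2$ is bounded below in terms of $\delta$. The lemma follows if $\eta_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{middle}]
Suppose both tails contain accessible levels. Then the whole middle is accessible. After a bounded number of deletions, each eigenvalue of $P$ is $o(1)$ or at least $\eta$. By interlacing, only finitely many points of $(0,\eta)$ are limits of eigenvalues, contrary to Lemma~\ref{krein}. So at most one tail contains accessible levels.

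Put $\sigma_h=1-\beta_h+\sqrt{\gamma_h}$, which is $o(1)$ for fixed $h$. Given $h$, we can make $\sigma_H/\sigma_h$ as large as we like with $H$ fixed. Indeed $k\sigma_h=O(\nu+\sqrt{kc_h})$, and $c_H/c_h$ can be made large by Lemma~\ref{grow} and Theorem~\ref{known}(b). This suffices if $\nu^2=O(kc_2)$. Otherwise we also have $k-b_H\ge H\nu/2$, by Lemma~\ref{small} and Theorem~\ref{known}(c).

Fix $h$. On the span of $F_0,\dots,F_{h-1}$ the norm of $P$ is at most $2\sigma_{h+1}$. The part of each of these vectors outside $\Lambda_{h+1}$ has norm $O(\sqrt{k_{h-1}/k_{h+1}})=O(\sigma_{h+1})$. So the submatrix of $P$ on $\Lambda_{h+1}$ has at least $h$ eigenvalues that are $O(\sigma_{h+1})$.

By Lemmas~\ref{tail} and \ref{pos} and interlacing, the submatrix $P_h$ on the arm levels of $\Lambda_{h+1}$ has at least $h-C$ such eigenvalues, where $C$ does not depend on $h$. As $h$ is arbitrary, the arm has unbounded length. On the other hand, \eqref{front} shows that $\pi\le4/k_{h+2}$ at the $(h+2)$nd level of the arm. So $P_h$ has order at most $h+1$.

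For each level $i$ of $P_h$ and each fixed $H$, we have $\beta_i\ge\gamma_H$ and $1-\gamma_i\ge1-\beta_H$. So each column of $P_h$ but the last has norm at least an absolute constant times $\sigma_H$, for every $H$. Taking every third column gives an orthogonal set. Hence at most $2h/3+O(1)$ eigenvalues of $P_h$ are $O(\sigma_{h+1})$. For large $h$ this is a contradiction.
\end{proof}

\section{A small spectral gap}

In this section $\theta_1=(1-\delta)k$ with $\delta\to0$.

\begin{theorem}\label{gap}
If $\theta_1/k\to1$, then $X$ appears in (a) or (b) of Theorem~\ref{main}.
\end{theorem}

The matrix $\bigl(u_{\partial(x,y)}(1-\delta)\bigr)$ is positive semidefinite, and $(1-u_h(1-\delta))/\delta\to h$ by Lemma~\ref{krein}. So each connected component $X_\infty$ of the ultraproduct of our graphs embeds in a real Hilbert space with $\|x-y\|^2=2\partial(x,y)$. Statements about bounded configurations pass between $X$ and these components. Sizes such as $o(k)$ refer to the finite graphs. We have
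\begin{equation}\label{inner}
\ip{x'-x}{y'-y}=\partial(x',y)+\partial(x,y')-\partial(x,y)-\partial(x',y').
\end{equation}
The vectors $y'-y$ with $y'\sim y$ are the \textsl{roots at $y$}. Opposite sides of an induced quadrangle give the same root.

By \eqref{inner}, each bounded induced subgraph of a local graph has least eigenvalue at least $-2$. Minimal graphs with least eigenvalue below $-2$ have at most ten vertices \cite{CRS}, so the whole local graph has least eigenvalue at least $-2$. Each of its components is therefore a cocktail party graph, a graph on at most $28$ vertices, or the line graph of a regular or semiregular bipartite graph \cite[3.12.2]{BCN}.

\subsection{Local structure when $c_2\ge2$}

A \textsl{$\mu$-graph} is the graph on the common neighbours of two vertices at distance two.

\begin{lemma}\label{c3}
If $c_2\ge3$, then either $c_2=4$ and all local graphs are grids, or $c_2=6$ and all local graphs are triangular graphs.
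\end{lemma}

\begin{proof}
Three vertices of an induced quadrangle determine the fourth. So a vertex of a $\mu$-graph has at most one non-neighbour in it. Thus $\Gamma(y)$ is connected and, as $a_1=o(k)$, it is the line graph of a graph $\Delta_y$. Any two disjoint edges of $\Delta_y$ are joined by $c_2-2$ or $c_2-1$ edges.

If $\Delta_y$ is bipartite, the neighbourhoods on one side are nested, so it is complete bipartite. Otherwise it is regular of some degree $D$. Since it has no induced $2K_2$, its number of edges $k$ is at most $5D^2/4$ \cite{CGTT}.

Suppose $c_2=3$. If $\Delta_y$ has a triangle, no other vertex is adjacent to two of its corners, so $k\ge(3D-3)D/2$. This is too large. Hence no $\mu$-graph is a triangle, and all are paths. So two disjoint edges are joined by $4/3$ edges on average, over all $y$. But in each $\Delta_y$ the average is $2$ or $2(D-1)^2/b_1\ge8/5-o(1)$.

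Suppose $c_2\ge4$ and $\Delta_y$ is regular. If a vertex has no neighbour on an edge $ab$, then all its neighbours are adjacent to $a$, and $a$ has degree above $D$. So $\Delta_y$ is complete multipartite. If $c_2\ge5$ it is complete. Then the $\mu$-graphs are locally quadrangles, and $c_2=6$.

If $c_2=4$, each $\Delta_y$ has at most three parts. Three parts would give a $\mu$-graph equal to $K_4$ less an edge. At a vertex $z$ of degree two in it, two disjoint edges of $\Delta_z$ would be joined by exactly two edges, and these would meet. This does not happen in a complete bipartite or tripartite graph.
\end{proof}

\begin{lemma}\label{c2}
If $c_2=2$, then $X_\infty$ is a weak Cartesian product of complete graphs and Shrikhande graphs.
\end{lemma}

\begin{proof}
Each component of a local graph is complete, or bounded, or the line graph of a graph with girth at least five and degrees $D_1\ge D_2\ge2$. In the last case a vertex has at most $2D_1(D_2-1)$ others at distance two, while $k\ge D_1^2(D_2-1)/2$. It follows that all but a fraction $o(1)$ of the geodesics of length two in $X$ lie in induced quadrangles.

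Exchanging two consecutive steps across a quadrangle is an involution on geodesics. So for fixed $h$ there is a geodesic of length $h$ whose steps can be taken in any order. Its roots, taken at the initial vertex, have no common neighbours in the local graph. By \eqref{inner} we get $c_h=h$ and $a_h=ha_1$.

Divide the roots into classes according to the irreducible components of the root lattice they generate. Two edges at a vertex that are in different classes lie in an induced quadrangle. So $X_\infty$ is the weak Cartesian product of connected graphs, one for each class, and each factor has $c_h=h$ and $a_h=ha_1$. A factor of finite rank is finite, since the roots of a geodesic are orthogonal. It is regular \cite[1.1.2]{BCN}, so it has the parameters of a Hamming graph. By Egawa's theorem \cite{Egawa} it is a Hamming or Doob graph.

Consider a factor of infinite rank. Its roots have the form $\pm\epsilon_a\pm\epsilon_b$ with the $\epsilon_a$ orthonormal. If its local graphs are unions of cliques, then quadrangles carry these cliques from each vertex to the next, and irreducibility shows that the factor is complete.

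Suppose instead that the local graph at some vertex $y$ has a component that is not complete, so $a_1\ge2$. Two roots at a vertex cannot have the same support, as they would have $a_1$ common neighbours in the local graph. So, after choosing signs, the roots at $y$ are $\epsilon_a+\epsilon_b$ for the edges $ab$ of a graph $\Delta_y$. The same holds at every vertex, and $\deg a+\deg b=\nu$ on each edge.

Take $y$ as origin, and let $abc$ be a path in the given component. The vertices $z=\epsilon_a+\epsilon_b$ and $\epsilon_b+\epsilon_c$ have $\deg a-1\ge1$ common neighbours at distance two from $y$. Let $x$ be one. Its inner products with the roots at $y$ lie in $\{0,1,2\}$; two of them equal $2$, and $2a_1$ equal $1$. Therefore
\[
x=\epsilon_a+\epsilon_b+\epsilon_c+\epsilon_e,
\]
where $e$ is adjacent to none of $a,b,c$, and $\deg e=\deg b$. Moreover $e$ lies in the component of $b$. Otherwise its component would be carried unchanged to $\Delta_z$, where the extra edge $ce$ would make the local valency too large.

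Let $f\ne b$ be a neighbour of $a$, and let $p\ne z$ be the other common neighbour of $x$ and $\epsilon_a+\epsilon_f$. There are two possibilities.
\begin{enumerate}[(i)]
\item If $p\not\sim z$, then $p=\epsilon_a+\epsilon_c+\epsilon_e+\epsilon_f$. Since $c_2=2$, the pair $ef$ is an edge of $\Delta_y$.
\item If $p\sim z$, the previous paragraph applies to $p$ and gives $p=\epsilon_a+\epsilon_b+\epsilon_e+\epsilon_f$. Then $abfec$ is a pentagon in $\Delta_z$.
\end{enumerate}
As there are no $4$-cycles, each occurs for at most one $f$. So all degrees in the component are $2$ or $3$.

If both degrees occur, take $\deg b=3$. Then $\nu=5$, so $\Delta_z$ is bipartite and (i) holds. But $\deg e=\deg f=3$, a contradiction.

If all degrees are $3$, then (i) holds for some $f$, and $bf$ is an edge of $\Delta_x$. Exchanging $x$ and $y$ shows that $a,b,c,e$ induce a path and an isolated vertex in a cubic component of $\Delta_x$ of girth at least five. So $f$ lies on an edge of $\Delta_x$ that avoids $a,b,c,e$. This edge leads from $x$ to a vertex at distance three from $y$, which has inner product $2$ with the roots $ab$, $bc$, $af$ and $ef$. This contradicts $c_3=3$.

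So all degrees are $2$. No component can be a pentagon, since it would have no room for $e$. Hence (i) holds at both ends of $abc$, and the component is a hexagon. At each neighbouring vertex its six indices again form a component. So they support a class of finite rank, a contradiction.
\end{proof}

\subsection{Coverings}

\begin{lemma}\label{cover}
If $c_2\ge2$, then $X$ is a Hamming graph, a Doob graph, a Johnson graph or a halved cube, or the folded graph of one of these.
\end{lemma}

\begin{proof}
By Lemmas~\ref{c3} and \ref{c2}, some Hamming graph, Doob graph, Johnson graph or halved cube $Y$ has the same local graph as a vertex of $X$. Any isomorphism from a local graph of $Y$ to one of $X$ extends to balls of any fixed radius. For $c_2=2$ this follows from Lemma~\ref{c2}. For $c_2\ge3$, every geodesic of length two lies in an induced quadrangle. So a root $\rho'$ at $y$ gives the root $-\rho$, $\rho'-\rho$ or $\rho'$ at $y+\rho$, according as $\ip\rho{\rho'}$ is $2$, $1$ or $0$, and the same rule holds in $Y$.

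The extension is unique, because a vertex of $Y$ at distance $h\ge2$ from the centre is determined by its neighbours at distance $h-1$. So it can be continued along walks. Triangles and quadrangles generate the fundamental group of $Y$. Hence we obtain a covering $\varphi:Y\to X$ that is injective on balls of any fixed radius.

Suppose $\varphi$ is not injective. Choose distinct $c,c'$ in one fibre with $L=\partial(c,c')$ as small as possible, and put $r=\lfloor L/2\rfloor$. Then $r\to\infty$, and $\varphi$ preserves distances up to $r$.

For the rest of the proof, parameters refer to $Y$. We have $(1-\delta)k=\theta_\omega$ for some $\omega\ge1$. Write $K(h)$ for the cosine sequence of $\theta_\omega$. All four families are $Q$-polynomial in the decreasing order of their eigenvalues, and satisfy $k-b_h\le h\nu$ and $k-\theta_j\ge j\nu/2$. Also $T-\theta_j$ sends the function $\binom hj$ of $h$ to $b_{j-1}\binom h{j-1}$. This gives
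\begin{equation}\label{newton}
K(h)=\sum_j(-1)^j\binom hj\prod_{i<j}\frac{\theta_i-\theta_\omega}{b_i}.
\end{equation}
Let $F(v)$ be the cosine between $\varphi(v)$ and $\varphi(c)$ in the corresponding eigenspace of $X$. Then $G(v)=F(v)-K(\partial(c,v))$ lies in the $\theta_\omega$-eigenspace of $Y$, and vanishes within distance $r$ of $c$.

Suppose $r<2\omega$. Then $k-b_h\le4\delta k$ for $h\le r$, and the recurrence gives
\[
\delta K(h)\le K(h)-K(h+1)\le2\delta K(h)\qquad(h\le r).
\]
Take $v$ on a geodesic from $c$ to $c'$ with $\partial(c,v)=r+1$. Then
\[
G(v)=K(L-r-1)-K(r+1)\ge\delta2^{-r}.
\]
Let $m=\lfloor r/2\rfloor$. In each family there is an isometric $m$-cube $\{v_I\}$ with $v_\emptyset=v$ and $\partial(c,v_I)=r+1-|I|$. Thus $G(v)=\sum_I(-1)^{|I|}G(v_I)$. The alternating sum of the unit vectors representing the $v_I$ has the same length in $X$ as in $Y$. By \eqref{newton} the square of this length is
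\[
2^m\prod_{i<m}\frac{\theta_i-\theta_\omega}{b_i}\le(4\delta)^m.
\]
So $\delta2^{-r}\le2(4\delta)^{m/2}$, which is impossible.

Hence $r\ge2\omega$. The function $G^2$ lies in the sum of the eigenspaces numbered $0,\dots,2\omega$. So its mean on the sphere of radius $h$ about $c$ is a polynomial in $h$ of degree at most $2\omega$. It vanishes for $h\le r$, and therefore $G=0$. Thus $K(L)=F(c')=1$. It follows that $Y$ is antipodal of diameter $L$, and the fibres are its antipodal pairs.
\end{proof}

\subsection{Graphs with $c_2=1$}

\begin{lemma}\label{odd}
If $c_2=1$, then $X$ is an Odd graph or a doubled Odd graph.
\end{lemma}

\begin{proof}
Let $h\ge2$ be least with $c_{h+1}>1$. It is bounded by Lemma~\ref{grow}. We claim that if $\partial(x,y)=h$, then all but $o(k)$ roots at $x$ are roots at $y$.

Let $x'$ be a neighbour of $x$ at distance $h+1$ from $y$. Some neighbour $y'$ of $y$ has $\partial(x',y')=h$ and $\partial(x,y')\ge h$. If $\partial(x,y')=h+1$, then $x'-x=y'-y$ by \eqref{inner}. Otherwise these roots have inner product $1$, and $y'$ lies in the set $S$ of neighbours of $y$ at distance $h$ from $x$. We must show that this happens for only $o(k)$ vertices $x'$. Recall that $|S|=a_h=O(\nu)$.

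Suppose first that $b_1-b_h$ is bounded. The line through $y$ towards $x$ has $a_1$ points in $S$, and each accounts for at most $b_{h-1}-b_h$ vertices $x'$. There are $O(1)$ other points in $S$, and each accounts for at most $a_h$. The total is $O(\nu)$.

Suppose instead that $b_j-b_{j+1}\to\infty$ for some $1\le j<h$. Then $a_1\to\infty$, and lines of $X_\infty$ are infinite. The roots at $x$ along a line have a weak limit, which we call their \textsl{centre}. The centres at $x$, together with the differences between the roots and their centres, form an orthonormal set. Inner products among roots and centres are integers. So for any root or centre $\zeta$, all but at most two roots at $x$ have the same inner product with $\zeta$ as their centres do.

If $\partial(x,z)=j$, each of $b_j$ roots at $x$ has positive inner product with infinitely many roots at $z$, and hence with a centre at $z$. There are $o(k)$ centres at $z$. So for all but $o(k)$ roots at $x$, the centre of the root is a centre at $z$. Since $a_j>0$, adjacent vertices are both at distance $j$ from some third vertex. So this conclusion holds for adjacent vertices, and hence for $x$ and $y$.

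It follows that, with $o(k)$ exceptions, a root at $x$ having inner product $1$ with some $y'-y$, $y'\in S$, has the same centre as $y'-y$. By Bessel's inequality applied to $x-y$, the set $S$ meets $O(1)$ lines through $y$. This proves the claim.

Two vertices at distance two are both at distance $h$ from some vertex, so they share all but $o(k)$ roots. Adjacent vertices cannot do so, as there are no induced quadrangles. It follows that $a_1=0$, and then that $X_\infty$ is bipartite. Shared roots at distance two give $h=2$ and $c_3=2$. If $c_4>c_3$, the argument for the claim (now with $S$ empty) would apply at distance three, and hence to adjacent vertices. So $c_4=2$.

Thus all neighbours of $y$ have the same $k-1$ roots leading away from $y$. Let $Z$ be $X$ if $X$ is bipartite, and its bipartite double otherwise. A halved graph of $Z$ is locally a $k\times(k-1)$ grid, and its $\mu$-graphs are quadrangles. By \cite[9.1.3]{BCN}, a connected graph with such $\mu$-graphs that is locally a non-square grid is a Johnson graph. So the halved graph is $J(2k-1,k-1)$. The other colour class corresponds to its maximal $k$-cliques, and $Z$ is a doubled Odd graph.

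If $X\ne Z$, then $X$ is the quotient of $Z$ by complementation composed with a permutation $\sigma$ satisfying $\sigma^2=1$. Counting closed walks in $X$ shows that this map moves all vertices of $Z$ equally far. Some $(k-1)$-set is fixed by $\sigma$, so all are. Hence $\sigma=1$ and $X$ is an Odd graph.
\end{proof}

\subsection{Johnson schemes}

\begin{lemma}\label{johnson}
Let $D$ be large, $2D\le v\le4D$ and $n=\binom vD$. Each matrix in the Bose--Mesner algebra of $J(v,D)$ with entries of absolute value one has norm greater than $\sqrt{2n}$.
\end{lemma}

\begin{proof}
Suppose $\sum w_iA_i$ is a counterexample, with $D\to\infty$. Put $H=(T+D)/D$ and $x_i=(-1)^i\sqrt{\pi_i}\,w_i$. The spectral measure of $w$ is at most twice the distribution of the eigenvalues, so $\ip{Hw}w\le2$. From $b_i=(D-i)(v-D-i)$ and $c_i=i^2$ we get
\begin{align*}
D\ip{Hw}w&=\sum_i(i+1)\left|\sqrt{D-i}\,x_i-\sqrt{v-D-i}\,x_{i+1}\right|^2\\
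&\ge\sum_i\pi_i\frac{(D-i)(v-D-2i-1)^2}{i+1}.
\end{align*}
The distribution $\pi$ is hypergeometric, with mean $i_0=D(v-D)/v$ and variance $O(D)$. So $(v-2D)/(2\sqrt D)$ has a finite limit $\eta$.

Put $i=i_0+y\sqrt D/2$, and regard $x$ as a step function of $y$ with norm one. The first sum above bounds its difference quotients in $L^2$ on compact intervals. So it converges in $L^2(\mathbb R)$ to some $f$, and $|f(y)|$ is a constant times $e^{-y^2/2}$. On smooth functions of compact support, $H$ converges to $\eta^2-d^2/dy^2$. These functions form a core, so the spectral measures converge.

The eigenvalues of $H$ are $j(j+v-2D+1)/D$, and those with index at least $j$ have total multiplicity $\binom v{D-j}$. So their distribution tends to the exponential law with mean one. It follows that $|\hat f(p)|^2\le4|p|e^{-p^2}$.

Hardy's theorem \cite{Hardy} says that if $f$ and $\hat f$ are both bounded by a polynomial times $e^{-y^2/2}$, then $f$ is a polynomial times $e^{-y^2/2}$. Here the polynomial must be a non-zero constant. This contradicts $\hat f(0)=0$.
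\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
If $X=J(v,D)$, then \eqref{mult} for the least eigenvalue gives $v\le4D$, and Lemma~\ref{johnson} applies. An Odd graph has the same algebra as a Johnson graph. For a folded Johnson graph, the lift of $W$ contradicts Lemma~\ref{johnson}. For a doubled Odd graph, so does the submatrix of $W$ on one colour class. By Lemmas~\ref{cover} and \ref{odd}, the graphs that remain are those settled by Chan \cite{Chan}.
\end{proof}

\section{A large spectral gap}

In this section $\theta_1=o(k)$. We prove the following, which with Theorems~\ref{middle} and \ref{gap} completes the proof of Theorem~\ref{had}.

\begin{theorem}\label{large}
If $\theta_1=o(k)$, then $d=3$.
\end{theorem}

Take $l$ as in Lemma~\ref{two}, and scale $W$ so that $w_l=1$. Put
\[
y=\lim w_{l-1},\quad R=\Re y,\quad S=\lim\Re w_{l-2},\quad
\xi=\lim k\sum_i\pi_iw_i,\quad Z=\Re\xi.
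\]
Then $|\xi|^2=\lim k^2/n$. The mean of $w$ shows that $\Im w_{l+1}=O(1/k)$, so $\Re w_{l+1}=-1+O(k^{-2})$. If $d\ge4$, then $c_2=1$ by Lemma~\ref{two} and Theorem~\ref{known}(a), and so $a_1=O(\sqrt k)$.

We will evaluate the identities $\|F_h\|=1$ and $\ip{TF_h}{F_h}=a_h$, using
\[
\ip{Tf}f=\sum_i\pi_ia_i|f_i|^2+2\Re\sum_i\pi_ib_if_i\bar f_{i+1}.
\]
We call the terms of the second sum \textsl{links}.

\subsection{The case $c_l=2$}

Here $d=l+1$, and for now we allow $d=3$. We have $c_{l-1}=1$: for $l\ge3$, level $l-2$ contributes $c_{l-1}+o(1)$ to $\|F_2\|^2$. The mean of $g$ and the equation $\ip gw=0$ give
\[
kg_l\to\xi-1-\bar y,\qquad kg_d\to\xi-1+\bar y.
\]
Comparing real parts with $kg=Tw$, we find
\begin{equation}\label{bc}
2b_l=k-1+3R-Z,\qquad 2c_d=k-1+R+Z.
\end{equation}
Put $a=a_{l-1}$. Up to errors $o((1+a)/k)$, we have
\[
k\pi_{l-1}=1+\frac{a-R+Z}k,\qquad|g_{l-1}|^2=1+\frac{2(S-1)+2a(R-1)}k.
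\]
In $k\|g\|^2=1$, level $l-2$ contributes $1/k$, and levels $l$ and $d$ contribute $(|\xi-1|^2+1)/k$, with the same errors. Hence
\begin{equation}\label{norm}
a(2R-1)=R+Z-1-|\xi|^2-2S+o(1+a).
\end{equation}

Now suppose $d\ge4$. Then $\xi=0$, and $R=b_l-c_d$ is an integer. So $a$ is bounded. In the limit of $k\ip{Tg}g=a_1$, level $l-1$ contributes $a$, and its two links contribute $2R$ and $-2-2R$. Levels $l$ and $d$, with their link, contribute $1$. Therefore $a=a_1+1$.

If $d$ is bounded, the symmetric form of $T'$ is $\sqrt k$ times the adjacency matrix of a path, plus a bounded diagonal $(t_0,\dots,t_{d-1})$, plus $o(1)$. So $m_j/n\to\frac2{d+1}\sin^2\frac{j\pi}{d+1}$. Conjugate eigenvalues have equal multiplicities, so $\theta_1+\theta_d$ is an integer. By first-order perturbation,
\begin{equation}\label{conj}
\frac4{d+1}\sum_ht_h\sin^2\frac{(h+1)\pi}{d+1}\in\mathbb Z.
\end{equation}

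\medskip\noindent\textbf{Case} $d=4$. The diagonal is $(-1,a_1,a_1,1-2R)$, and \eqref{conj} forces $a_1=-R$. If $R=-1$ then $a=2$, contrary to \eqref{norm}. So $R=a_1=0$. With $b=k-1$, the characteristic polynomial of $T'$ is
\[
\theta^4-3b\theta^2+b^2+b-1.
\]
Hence $\theta_1\theta_2=\sqrt{b^2+b-1}$ is irrational. But $\tr A=\tr A^3=0$ gives
\[
\theta_1\theta_2(m_1-m_4)(m_2-m_3)=-\frac{k^2(k^2-\theta_1^2)(k^2-\theta_2^2)}{(\theta_1^2-\theta_2^2)^2},
\]
which is a non-zero rational number. This is a contradiction.

\medskip\noindent\textbf{Case} $d\ge5$. Put $a'=a_{l-2}$, so $a-a'\in\{0,1\}$. From $b_1f_2=(T-a_1)g-w$ we get $kf_2(l-1)\to-\bar y$ and $f_2(l-3)\to y$. Up to $o(1/k)$,
\[
f_2(l-2)=1+\frac{(a'+1)(y-1)+w_{l-2}-1}k,\qquad k_2\pi_{l-2}=1+\frac{a'+1-R}k.
\]
Since $n^{-1/2}=O(k^{-2})$, the mean of $f_2$ and $\ip{f_2}w=0$ show that $f_2=O(k^{-2})$ at levels $l$ and $d$. Levels $l-3$ and $l-1$ each contribute $(1+o(1))/k$ to $\|F_2\|^2=1$. This equation therefore reads
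\[
a'(2R-1)=1-R-2S.
\]
With \eqref{norm} it gives $(a-a')(2R-1)=2R-2$. So $R=1$ and $a'=a$.

In $\ip{TF_2}{F_2}=a_2$, level $l-2$ contributes $a'$, its links contribute $2R$ and $-2R$, and the rest is $o(1)$. Hence $a_2=\dots=a_{l-1}=a_1+1$. Now Lemma~\ref{pent} gives $a_1=0$, and Theorem~\ref{known}(f) gives $d=5$. The diagonal is $(-1,0,1,0,-1)$, and the left side of \eqref{conj} is $1/3$. This is a contradiction.

\subsection{The case $c_l=b_{l+1}=1$}

Put $m=d-l-1$. Since $c_m\le b_{l+1}=1$, we have $1\le m\le l$. Also $|\xi|^2=1/2$ if $l=2$, and $\xi=0$ otherwise. Put $y'=-\lim w_{l+2}$ and $R'=\Re y'$. As before,
\[
kg_l\to\xi-\tfrac12(\bar y+\bar y'),\qquad kg_{l+1}\to\xi+\tfrac12(\bar y+\bar y'),
\]
and hence
\begin{equation}\label{bc2}
2b_l=k-1+\tfrac12(3R+R')-Z,\qquad2c_{l+1}=k-1+\tfrac12(R+3R')+Z.
\end{equation}

Consider $k\ip{(T-a_1)g}g=0$. The links at level $l-1$ contribute $R$ and $\Re kg_l$. Those at level $l+2$ contribute $-\Re kg_{l+1}$ and, if $m\ge2$, also $R'$. Levels $l$ and $l+1$, with their link, contribute $|\xi|^2$. So
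\begin{equation}\label{diag}
(1+o(1))(a_{l-1}-a_1)+(1+o(1))(a_{l+2}-a_1)\to
\begin{cases}2R'-2|\xi|^2&(m=1),\\-2|\xi|^2&(m\ge2).\end{cases}
\end{equation}
If $m\ge2$, both differences are non-negative, because $b_{l-1}\le b_1$ and $c_{l+2}\le b_1$. So they vanish. Then $b_1=\dots=b_{l-1}$ and $c_{l+2}=\dots=c_{d-1}=b_1$, and $a_d\le a_1+1$. For every $m$ it follows that the entries of the symmetric form of $T'$ are $O(\sqrt k)$, and that
\begin{equation}\label{kd}
k_d=\frac{kb_1^{l-m}b_l}{c_dc_{l+1}},\qquad p^d_{2d}=a_d(a_d-a_1-1).
\end{equation}

\medskip\noindent\textbf{Case} $m\le l-2$. We have $f_m(l-m)\to1$ and $f_m(d)\to-1$, and each of these two levels contributes $1/2+o(1)$ to $\|F_m\|^2$. So $F_m=E+o(1)$, where $E=(e_{l-m}-e_d)/\sqrt2$. Both vectors have mean $o(k^{-1/2})$, and $T$ has norm $O(\sqrt k)$ on vectors of mean zero. Hence $TF_m=TE+o(\sqrt k)$.

The vector $(T-a_m)F_m$ is orthogonal to $F_m$ and has squared norm $(2+o(1))k$. Computing with $E$, we find that $a_{l-m}-a_m$ and $a_m-a_d$ are both asymptotic to $\pm\sqrt{k/2}$, with the same sign. This is false if $m\ge2$. If $m=1$ the sign is positive, so $a_d=0$ by \eqref{kd}, and $a_1\sim\sqrt{k/2}$. Then
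\[
F_2=e_{l-2}/\sqrt2+(e_{l-1}+e_d)/2+o(1),
\]
and $a_2=\ip{TF_2}{F_2}\ge(2-o(1))a_1$. Now Lemma~\ref{pent} gives $a_2\ge a_1^2$, contrary to $a_2=O(\sqrt k)$.

\medskip\noindent\textbf{Case} $m=l$. By \eqref{kd} we have $k_d=1$. So $f_d(i)=w_{d-i}$ and $\ip{f_d}w\to-1$, contrary to \eqref{basic}.

\medskip\noindent\textbf{Case} $m=l-1$. Now $k_d\sim k$. If $l=2$, then \eqref{diag} gives $a_d-a_1=2R'-1$. So for every $l$ we have $a_d\le a_1+1$. By \eqref{kd}, $a_d\in\{0,a_1+1\}$ and $p^2_{dd}=0$. For $3\le h\le d-2$ we have $k_h>k_d^2$, so $p^h_{dd}=0$ too.

Suppose $p^{d-1}_{dd}=0$. In the graph of $A_d$, adjacent vertices then have $k_d-1-a_d$ common neighbours, and non-adjacent vertices have at most $p^1_{dd}=k_da_d/k$. Since $a_d=o(k)$, this graph is a union of cliques. So $X$ is antipodal, and $c_{l+1}=b_{l-1}$ by \cite[4.2.2]{BCN}. This is false. Hence $p^d_{d-1,d}\ge c_d$, and
\[
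k_d\ge1+a_d+c_d=k+1.
\]

If $a_d=a_1+1$, then $p^1_{dd}=a_db_l/c_{l+1}=a_d+o(1)$. So $b_l=c_{l+1}$ and $k_d=k$, a contradiction. If $a_d=0$, then \eqref{bc2} and \eqref{kd} give
\[
R-R'-2Z\ge a_1+2.
\]
For $l=2$ we have $R'=(1-a_1)/2$, so the left side is at most $(1+a_1)/2+\sqrt2$, which is too small. For $l\ge3$ we get $a_1=0$, $R=1$ and $R'=-1$. Then $k_d=k(k-1)/(k-2)$, which is not an integer. This proves Theorem~\ref{large}.

\section{Diameter three}

First we check that the arrays in Theorem~\ref{main}(c) give uniform mixing.

\begin{lemma}
Let $\varepsilon=\pm1$. A distance-regular graph with intersection array $\{8s^2+\varepsilon,8s^2-2,4s^2-\varepsilon;1,2,4s^2-1\}$ admits uniform mixing at time $\pi/(4s)$.
\end{lemma}

\begin{proof}
We have $n=64s^4$, and the eigenvalues of $A-\varepsilon I$ are $8s^2,4s,0,-4s$. Since $a_1=1+\varepsilon$ and $c_2=2$, the matrix $(A-\varepsilon I)^2-8s^2I-J$ has entries $\pm1$. It equals $\sqrt n(-E_0+E_1-E_2+E_3)$, which is a scalar multiple of $U(\pi/(4s))$.
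\end{proof}

For the converse, let $d=3$ and let $W$ be a scalar multiple of $U(\tau)$. By Lemma~\ref{krein} we have $\theta_1=o(k)$. So $l=2$, $c_2=2$ and $n\sim k^2$, and \eqref{bc} and \eqref{norm} hold with $|\xi|=1$. Write $W=\sqrt n\sum z_jE_j$, still with $w_2=1$.

\begin{lemma}\label{roots}
The eigenvalues of $X$ are integers, and the ratios $z_i/z_j$ are roots of unity of bounded order.
\end{lemma}

\begin{proof}
The $w_i$ satisfy the three equations $\sum_{i,j}p^h_{ij}w_i/w_j=0$, for $h=1,2,3$. Put $w_3=-e^{\phi/k}$ and $C(x)=x+1/x$. Our solution has $\phi$ bounded. Each $p^h_{23}$ is asymptotic to $k^2/4$, and $a_2-b_2$ and $a_3-c_3$ are bounded by \eqref{bc}.

Divide the first equation by $k$. As functions of the complex variables $w_0,w_1,\phi$, the equations then converge locally uniformly to a system equivalent to
\[
C(w_1)=\text{const},\qquad
\pm C(w_0)+\tfrac12\phi(w_1-1/w_1)-\tfrac14\phi^2=\text{const}_\pm.
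\]
This system has finitely many solutions. A complex curve of solutions through our point would meet the boundary of each small ball about its limit. So our point is an isolated solution. By B\'ezout's theorem, the $w_i$ are algebraic numbers of bounded degree.

Godsil, Mullin and Roy \cite[\S3]{GMR} show that a regular graph has integer eigenvalues if, for some $\tau\ne0$, $U(\tau)$ is a scalar multiple of a matrix with algebraic entries. So the $\theta_j$ are integers. Put $z=e^{i\tau}$, and let $q$ be the greatest common divisor of the differences $\theta_i-\theta_j$. Then $z^q$ is algebraic of bounded degree. By interlacing in $T'$ we have $q\le\theta_2-\theta_3=O(\sqrt k)$.

Let $\psi(z)=\sum_{j\ge1}m_jz^{\theta_j}$. Since $|\tr U(\tau)|^2=n$, we have
\[
\bigl(z^k+\psi(z)\bigr)\bigl(z^{-k}+\psi(1/z)\bigr)=n.
\]
This is a quadratic equation for $z^k$ with non-zero leading coefficient. So the logarithmic Weil height $\mathrm h$ satisfies
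\[
k\,\mathrm h(z)\le O(\log n)+o(k)\,\mathrm h(z).
\]
Hence $\mathrm h(z^q)=O(k^{-1/2}\log k)\to0$. By the theorems of Northcott and Kronecker, $z^q$ is a root of unity of bounded order.
\end{proof}

\begin{lemma}
The matrix $W$ is real, with $z_1=z_3=1$, $z_2=-1$ and $z_0=\xi$.
\end{lemma}

\begin{proof}
Let $G_h(\theta)$ be the eigenvalue of $A_0+\dots+A_h$ that corresponds to $\theta$. For $j\ge1$,
\[
\sqrt n\,z_j=\sum_{h<3}(w_h-w_{h+1})G_h(\theta_j)=(2+o(1))G_2(\theta_j)+o(k).
\]
The zeros of $G_2$ interlace $\theta_1,\theta_2,\theta_3$. So $(z_1,z_2,z_3)\to(1,-1,1)$, and also $z_0\to\xi$. By Lemma~\ref{roots}, the ratios $z_j/z_1$ equal their limits.

Thus every entry of $W/z_1$ has imaginary part $\eta/\sqrt n$, where $\eta=\Im\xi$. The real part of $W/z_1$ is $\sqrt{1-\eta^2/n}$ times a matrix with entries $\pm1$. That matrix lies in the Bose--Mesner algebra, so its eigenvalues are integers. Hence
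\[
\frac{n^2}{n-\eta^2}=n+\eta^2+\frac{\eta^4}{n-\eta^2}
\]
is an integer for infinitely many $n$, and $\eta=0$. So $W/z_1$ is real, and $w_2=1$ gives $z_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{had} we may assume $d=3$. Now $R,S,Z\in\{\pm1\}$, and the only solutions of \eqref{norm} have $a_1=1+RZ$. Substituting this and \eqref{bc} in $T'$ gives
\[
\theta_2=-R,\qquad\theta_1+\theta_3-2\theta_2=R(1+Z).
\]
Also $k$ is odd, by \eqref{bc}.

If $Z=1$, then $z_1z_3=z_2^2$ gives $e^{2i\tau}=1$. Since $k-\theta_2$ is even, we get $z_0=z_2$, contrary to $z_0=Z$.

So $Z=-1$. With $\varepsilon=-R$, the intersection array is
\[
\{k,\ k-2-\varepsilon,\ (k-3\varepsilon)/2;\ 1,\ 2,\ (k-2-\varepsilon)/2\}.
\]
Here $\theta_1=\varepsilon+t$ and $\theta_3=\varepsilon-t$, where $t$ is an even integer with $t^2=2(k-\varepsilon)$. We have $e^{i\tau t}=z_1/z_2=-1$ and $e^{i\tau t^2/2}=z_0/z_2=1$. So $t=4s$ for an integer $s$, and $k=8s^2+\varepsilon$. This is case (c).
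\end{proof}

\section{Future work}

We know of no graph that must be placed in $\mathcal E$, and it is natural to ask whether $\mathcal E$ can be taken to be empty. An explicit bound on the valency of its members would be a first step.

It would also be useful to know for which $s$ the arrays in Theorem~\ref{main}(c) belong to graphs. Finally, our argument in diameter three uses the mixing time in an essential way. We have not determined which graphs of that diameter admit $\epsilon$-uniform mixing, although \eqref{bc} and \eqref{norm} restrict their parameters severely.

\end{document}
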